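\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathfrak{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\vcd}{\operatorname{vc}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Npq}{N_{\operatorname{pq}}}
\newcommand{\tdef}{\tau_{\operatorname{def}}}
\newcommand{\tdir}{\tau_{\operatorname{dir}}}
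\newcommand{\set}[2]{\{#1 \mid #2\}}

\begin{document}

\title{A sharp definable $(p,q)$-theorem for NIP formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in any theory, an instance of an NIP formula which does not divide over a model contains a member of a downward directed family of nonempty sets definable over that model. This strengthens the definable $(p,q)$-theorem and makes it quantitative: if a definable family of VC-density less than an integer $k$ is a union of $\tau$ consistent subfamilies, then it is a union of $k\tau$ definable consistent subfamilies. The bound is attained for all $k,\tau\geq 2$.

It also follows that, in a countable NIP theory, the Keisler measures definable over a model are dense among those invariant over it.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much it costs to make the pieces in the $(p,q)$-theorem definable, and shows that the pieces can be taken to come from definable directed families.

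A family of nonempty sets has the \emph{$(p,q)$-property} if among any $p$ distinct members there are $q$ with a common point. A family is \emph{consistent} if each of its finite subfamilies has a common point. The VC-dimension $\VC$, its dual $\VC^*$ and the VC-density $\vcd$ are recalled in Section~\ref{sec:prelim}. By compactness, Matou\v sek's $(p,q)$-theorem can be stated for infinite families as follows.

\begin{fact}[\cite{Mat04}]\label{fact:pq}
For all $q\leq p<\omega$ there is $\Npq(p,q)<\omega$ such that every family $\F$ with the $(p,q)$-property and $\VC^*(\F)<q$ is a union of $\Npq(p,q)$ consistent subfamilies.
\end{fact}

Now let $\F=\set{\phi(M,b)}{b\in\psi(M)}$ be a definable family in a structure $M$. Kaplan \cite{Kap24} proved that if the theory of $M$ is NIP, then under the hypotheses of Fact~\ref{fact:pq} the family $\F$ is a finite union of \emph{definable} consistent subfamilies. This comes from his main theorem: in an NIP theory, if $\phi(x,b)$ does not fork (equivalently, does not divide) over a model $M$, then $\set{\phi(x,c)}{c\vDash\psi}$ is consistent for some $\psi\in\tp(b/M)$. The number of pieces is produced by compactness, and \cite[Problem 5.3]{Kap24} asks for an effective bound on it and for its dependence on the formulas.

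Our first result replaces consistency by a stronger, first-order, property.

\begin{definition}
A family of sets $\D$ is \emph{directed} if it is nonempty, its members are nonempty, and the intersection of any two members contains a member. It \emph{forces} a set $S$ if some member of $\D$ is contained in $S$.
\end{definition}

\begin{theorem}\label{thm:directed intro}
Let $T$ be any complete theory, $M\vDash T$, and $\phi(x,y)$ a formula over $M$ with $\VC^*(\phi)<q<\omega$. If $\phi(x,b)$ does not divide over $M$, then there are $\psi(y)\in\tp(b/M)$ and a formula $\theta(x)$ over $M$ such that
\[
\set{\theta(M)\cap\phi(M,b_0)\cap\dots\cap\phi(M,b_{q-1})}{b_0,\dots,b_{q-1}\in\psi(M)}
\]
is directed. In particular, $\set{\phi(x,c)}{c\vDash\psi}$ is consistent.
\end{theorem}

See Theorem~\ref{thm:directed}. To count pieces, we attach three numbers to a definable family $\F$ (definable always means with parameters):
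\begin{itemize}
\item $\tau(\F)$ is the least number of consistent subfamilies covering $\F$;
\item $\tdef(\F)$ is the least number of definable consistent subfamilies covering $\F$;
\item $\tdir(\F)$ is the least number of definable directed families such that every member of $\F$ is forced by one of them.
\end{itemize}
The members of $\F$ forced by a definable directed family form a definable consistent subfamily, so $\tau\leq\tdef\leq\tdir$. For instance, the complements of singletons in an infinite pure set have $\tau=\tdef=1$ and $\tdir=2$, because there every definable directed family has a least member.

\begin{theorem}\label{thm:sharp intro}
Let $\F$ be a definable family in any structure, and suppose that $\vcd(\F)<k<\omega$. Then
\[
\tdef(\F)\leq\tdir(\F)\leq k\cdot\tau(\F).
\]
For all $k,\ell\geq2$ there is a definable family in an NIP structure with $\vcd(\F)=k-1$, $\tau(\F)=\ell$ and $\tdef(\F)=k\ell$.
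\end{theorem}

See Theorem~\ref{thm:upper} and Proposition~\ref{prop:example}. Together with Fact~\ref{fact:pq} this gives an answer to Kaplan's problem.

\begin{corollary}\label{cor:pq intro}
A definable family $\F$ with the $(p,q)$-property and $\VC^*(\F)<q\leq p$ is a union of
\[
(\lfloor\vcd(\F)\rfloor+1)\,\Npq(p,q)\leq 2^q\Npq(p,q)
\]
definable consistent subfamilies.
\end{corollary}

In Theorem~\ref{thm:uniform} we show that $2^q\Npq(p,q)$ instances of one formula, independent of the structure, are enough. For the fractional transversal number $\tau^*$, definability costs nothing (Theorem~\ref{thm:fractional}). As a result, the $\epsilon$-net bound $O(d\tau^*\log(2\tau^*))$ for finite families of VC-dimension at most $d$ also bounds $\tdir$, with the same constant.

A non-forking formula in an NIP theory need not belong to a definable type \cite{CS15}. Theorem~\ref{thm:directed intro} implies that this obstruction disappears for measures.

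\begin{theorem}\label{thm:measures intro}
Let $T$ be a countable NIP theory and $M\vDash T$. A formula does not fork over $M$ iff it has measure $1$ for some global $M$-definable Keisler measure. The $M$-definable measures are dense among the $M$-invariant ones.
\end{theorem}

This is proved in Section~\ref{sec:applications}, where we also characterize definable compactness in NIP structures by finite transversals.

\subsection*{A short history of the problem}
The question was raised by Chernikov and Simon \cite[Problem 29]{CS15}. Simon \cite[Conjecture 2.15]{Sim15} conjectured the local form, in which only $\phi$ is assumed to be NIP; this is the last sentence of Theorem~\ref{thm:directed intro}. The earlier work is as follows.
\begin{itemize}
\item Simon \cite{Sim14,Sim15} treated NIP theories of small or medium directionality. Simon and Starchenko \cite{SS14} obtained definable types in a class of dp-minimal theories.
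\item Boxall and Kestner \cite{BK18} treated distal theories, and Kaplan \cite{Kap24} extended their method to all NIP theories. And\'ujar Guerrero \cite{AG24} treated formulas of VC-codensity less than $2$ in any theory.
\item Definable directed families were connected with definable types and transversals by And\'ujar Guerrero \cite{AG21,AG24b} in o-minimal structures, and by And\'ujar Guerrero and Johnson \cite{AGJ} in $p$-adically closed fields.
\item The closest work is the recent preprint of Boxall, Kestner and Rakotonarivo \cite{BKR}. Its Theorems 1.2 and 1.4 state the local conjecture and a version that is uniform over all set systems, with no explicit number of pieces. The argument there rests on \cite[Proposition 3.2]{BKR}, which is false as stated in the version we cite; see Remark~\ref{rem:socks}. Our proofs do not depend on \cite{BKR}, and both statements follow from our results.
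\end{itemize}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:proof} proves Theorem~\ref{thm:directed intro}, without using Fact~\ref{fact:pq}. Section~\ref{sec:number} proves Theorem~\ref{thm:sharp intro} and its fractional counterpart, and Section~\ref{sec:uniform} treats uniformity. Section~\ref{sec:applications} contains the applications and Section~\ref{sec:final} two open questions.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $T$ is an arbitrary complete theory, $\U$ is its monster model, and $M\prec\U$ is small. Global types are types over $\U$.

\subsection{Set systems and NIP}

For a set system $(X,\F)$, let $\pi_\F(m)$ be the largest number of traces of members of $\F$ on a set of at most $m$ points. Then $\VC(\F)=\sup\set{m}{\pi_\F(m)=2^m}$ and $\vcd(\F)=\limsup_m\log\pi_\F(m)/\log m$. Exchanging the roles of points and sets gives $\pi^*_\F$ and $\VC^*(\F)$. For a formula $\phi(x,y)$, these notions refer to the family of all sets $\phi(M,b)$, and $\phi$ is \emph{NIP} if $\VC(\phi)<\infty$.

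We use the following standard facts freely; see \cite[Chapters 2 and 6]{SimGuide}. If $\VC(\F)\leq d$ then $\pi_\F(m)\leq\sum_{i\leq d}\binom mi$, so $\vcd(\F)\leq\VC(\F)$. We have $\VC^*(\F)<2^{\VC(\F)+1}$. The duals of these statements hold too. Boolean combinations of NIP formulas are NIP. If $\phi$ is NIP and $(e_i)_{i<\omega}$ is indiscernible, then for every $a$ the truth value of $\phi(a,e_i)$ is eventually constant.

The next lemma is the familiar lowness of NIP formulas (compare \cite[Lemma 2.2]{Sim15}).

\begin{lemma}\label{lem:low}
Let $\phi(x,y)$ and $\theta(x)$ be over $M$, with $\pi^*_\phi(m)=o(m^q)$, and let $(e_i)_{i<\omega}$ be $M$-indiscernible. If $\theta(x)\wedge\bigwedge_{i<q}\phi(x,e_i)$ is consistent, then so is $\{\theta(x)\}\cup\set{\phi(x,e_i)}{i<\omega}$.
\end{lemma}

\begin{proof}
Otherwise there is a largest $s\geq q$ such that $\theta(x)\wedge\bigwedge_{i<s}\phi(x,e_i)$ is consistent. By indiscernibility, every $s$-element subset of $m$ has the form $\set{i<m}{\U\vDash\phi(a,e_i)}$ for some $a$. So $\pi^*_\phi(m)\geq\binom ms$ for all $m$, a contradiction.
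\end{proof}

For a finite family $\G$, the number $\tau(\G)$ is the least size of a \emph{transversal}, that is, of a set meeting every member. The \emph{fractional transversal number} $\tau^*(\G)$ is the least total weight of a finitely supported nonnegative weighting of the points which gives every member weight at least $1$. For an arbitrary family $\F$, compactness shows that $\tau(\F)$ is the supremum of $\tau(\G)$ over finite $\G\subseteq\F$. We define $\tau^*(\F)$ as the corresponding supremum.

\begin{fact}\label{fact:finite}
Let $(X,\G)$ be a finite set system with $\G\neq\emptyset$, $\emptyset\notin\G$ and $\VC(\G)\leq d$, where $d\geq1$.
\begin{enumerate}
\item\label{minimax} (Linear programming duality.) As $\mu$ and $\nu$ range over probability measures on $X$ and on $\G$ respectively,
\[
1/\tau^*(\G)=\max_\mu\min_{S\in\G}\mu(S)=\min_\nu\max_{a\in X}\nu(\set{S}{a\in S}).
\]
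The first maximum is attained by a measure with rational weights.
\item\label{approx} (\cite{VC71}) For each $\delta>0$ there is $N$, depending only on $d$ and $\delta$, such that every probability measure $\mu$ on $X$ has a \emph{$\delta$-approximation} of length $N$: a tuple in $X^N$ such that, for all $S\in\G$, the proportion of entries in $S$ is within $\delta$ of $\mu(S)$. Here $\emptyset\in\G$ is allowed.
\item\label{nets} (\cite{HW87}; see \cite[Chapter 10]{Mat02}) $\tau(\G)\leq Cd\,\tau^*(\G)\log(2\tau^*(\G))$ for an absolute constant $C$.
\end{enumerate}
\end{fact}

\subsection{Coheirs and the broom lemma}

A \emph{coheir} of $r\in S(M)$ is a global extension of $r$ which is finitely satisfiable in $M$. Every set of formulas which is finitely satisfiable in $M$ extends to a global type with that property, and such a type $w$ is $M$-invariant. A \emph{Morley sequence} of $w$ is a sequence with $e_i\vDash w|_{Me_{<i}}$; it is $M$-indiscernible. If $\tp(a/Mbc)$ and $\tp(b/Mc)$ are finitely satisfiable in $M$, then so is $\tp(ab/Mc)$.

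Let $\delta(z,u)$ be over $M$. Say that $\delta(z,c)$ \emph{coheir-divides} if $\set{\delta(z,c_j)}{j<\omega}$ is inconsistent for a Morley sequence $(c_j)$ of some coheir $w(u)$ of $\tp(c/M)$. This is preserved by adding dummy parameters $c'$. Indeed, since $M$ is a model, $w(u)\cup\tp(cc'/M)$ is finitely satisfiable in $M$.

The following is a form of the broom lemma of Chernikov and Kaplan \cite{CK12}. We include Adler's proof \cite{Adl14}. That the argument applies in any theory is known; see \cite{KR24}.

\begin{lemma}\label{lem:broom}
Let $\Sigma(z)$ be a consistent partial type over $\U$ which is invariant under $\Aut(\U/M)$. Then $\Sigma$ extends to a global type containing no coheir-dividing formula.
\end{lemma}

\begin{proof}
We prove the following by induction on $n$. Suppose that $\alpha$ is over $M$, that $\tp(a/Mc)$ is finitely satisfiable in $M$, and that
\[
\Sigma\vdash\alpha(z,a)\vee\bigvee_{i<n}\delta_i(z,c),
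\]
where each $\delta_i(z,c)$ coheir-divides. Then $\Sigma\vdash\alpha(z,a)$. The lemma follows by compactness, taking $\alpha$ to be false.

The case $n=0$ is trivial. Suppose that the disjunction runs over $i\leq n$. Take an initial segment $c=c_0,\dots,c_{l-1}$ of a Morley sequence of a coheir such that $\set{\delta_n(z,c_j)}{j<l}$ is inconsistent. After moving it by an automorphism over $Mc$, we may assume that $\tp(a/Mc_{<l})$ is finitely satisfiable in $M$. Then $c_j\equiv_{Ma}c$ for all $j$, so by invariance the given implication holds with any $c_j$ in place of $c$. Hence
\[
\Sigma\vdash\alpha(z,a)\vee\bigvee_{j<l}\bigvee_{i<n}\delta_i(z,c_j).
\]
For each $j$, the type $\tp(ac_{j+1}\dots c_{l-1}/Mc_j)$ is finitely satisfiable in $M$. So the induction hypothesis removes the disjuncts with $j=0$, then those with $j=1$, and so on.
\end{proof}

\begin{definition}
Let $\chi(z,y)$ be over $M$ and let $r(y)\in S(M)$. The pair $(\chi,r)$ is \emph{convergent} if some coheir of $r$ has a Morley sequence $(e_i)_{i<\omega}$ such that, for every $d\in\U^z$, the truth value of $\chi(d,e_i)$ is eventually constant.
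\end{definition}

If $\chi$ is NIP, then $(\chi,r)$ is convergent for every $r$.

\begin{corollary}\label{cor:invariant}
Every $\Sigma(z)$ as in Lemma~\ref{lem:broom} extends to a global type $s(z)$ such that, for every convergent pair $(\chi,r)$ and all $b,b'\vDash r$, we have $\chi(z,b)\in s$ iff $\chi(z,b')\in s$.
\end{corollary}

\begin{proof}
Take $s$ from Lemma~\ref{lem:broom}. Let $w$ and $(e_i)$ witness that $(\chi,r)$ is convergent, and let $e\vDash w|_{Mbb'}$. Then $be\equiv_M e_0e_1\equiv_M b'e$. The pairs $(e_{2i},e_{2i+1})$ form a Morley sequence of the coheir $w\otimes w$, and
\[
\set{\chi(z,e_{2i})\leftrightarrow\neg\chi(z,e_{2i+1})}{i<\omega}
\]
is inconsistent. So $s$ contains both $\chi(z,b)\leftrightarrow\chi(z,e)$ and $\chi(z,b')\leftrightarrow\chi(z,e)$.
\end{proof}

\subsection{Definable directed families}

Let $\D=\set{\eta(M,c)}{c\in\zeta(M)}$ be a directed family definable in $M$. Directedness is first-order, so the same formulas define a directed family in $\U$. We use the latter to speak of $\D$ forcing a $\U$-definable set. For each $\phi(x,y)$ over $M$, the condition ``$\D$ forces $\phi(x,y)$'' is a formula in $y$ over $M$.

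Say that $\D$ \emph{decides} $S$ if it forces $S$ or the complement of $S$. It cannot force both. If an $M$-definable set $O$ meets every member of $\D$, then $\set{D\cap O}{D\in\D}$ is again definable and directed. We call it the \emph{restriction} of $\D$ to $O$. It forces $O$ and everything that $\D$ forces. If $\D$ does not decide an $M$-definable set $S$, then $\D$ can be restricted to $S$, and also to the complement of $S$.

\section{The proof of Theorem \ref{thm:directed intro}}\label{sec:proof}

Throughout this section, fix $\phi(x,y)$ over $M$ and $q$ with $\pi^*_\phi(m)=o(m^q)$. This holds when $\VC^*(\phi)<q$, and it implies that $\phi$ is NIP. Fix $b$ such that $\phi(x,b)$ does not divide over $M$, and let $r=\tp(b/M)$. By a \emph{$\phi$-formula} we mean a Boolean combination of formulas $\phi(x,c)$ with $c\in M^y$. For a $\phi$-formula $\theta$ and $z=(y_0,\dots,y_{q-1})$, put
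\[
\eta_\theta(x,z)=\theta(x)\wedge\bigwedge_{i<q}\phi(x,y_i),\qquad
\chi_\theta(z,y)=\forall x\,(\eta_\theta(x,z)\to\phi(x,y)).
\]
The formula $\eta_\theta$ is NIP, but $\chi_\theta$ need not be.

The first lemma is a variant of the compression step in \cite[Lemma 3.1 and Proposition 3.2]{Kap24}, where the idea of moving parameters into $M$ by finite satisfiability appears.

\begin{lemma}\label{lem:one coheir}
Let $(e_i)_{i<\omega}$ be a Morley sequence of a coheir of $r$. There is a $\phi$-formula $\theta$ such that $\eta_\theta(x,e_{<q})$ is consistent and implies $\phi(x,e_q)$.
\end{lemma}

\begin{proof}
Call $\theta$ \emph{good} if $\eta_\theta(x,e_{<q})$ is consistent. The trivially true formula is good, since $\phi(x,b)$ does not divide. Suppose that the lemma fails. Then, for every good $\theta$, the formula $\eta_\theta(x,e_{<q})$ is consistent with $\neg\phi(x,e_q)$. By Lemma~\ref{lem:low} it is also consistent with $\phi(x,e_q)$.

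The type $\tp(e_q/Me_{<q})$ is finitely satisfiable in $M$. So, given finitely many good formulas, there is one $c\in M^y$ such that $\theta\wedge\phi(x,c)$ and $\theta\wedge\neg\phi(x,c)$ are good for each given $\theta$. Iterating, we find $c_0,c_1,\dots$ such that every assignment of truth values to the formulas $\phi(x,c_i)$ is consistent. This contradicts NIP.
\end{proof}

We now apply the lemma to all coheirs of $r$ at once, and let the broom lemma select one of them. The point is that $(\chi_\theta,r)$ is convergent.

\begin{proposition}\label{prop:type directed}
There is a $\phi$-formula $\theta$ such that, for every finite set $B$ of realizations of $r$, there is a $q$-tuple $d$ of realizations of $r$ for which $\eta_\theta(x,d)$ is consistent and implies $\phi(x,b')$ for all $b'\in B$.
\end{proposition}

\begin{proof}
For each coheir $w$ of $r$, choose a Morley sequence, let $d_w$ be the tuple of its first $q$ terms, and let $\theta_w$ be given by Lemma~\ref{lem:one coheir}. Then $\chi_{\theta_w}(d_w,y)\in w$. The coheirs of $r$ form a closed set of global types, so finitely many of these formulas cover it, say those attached to $w_0,\dots,w_{n-1}$. Write $\theta_i$, $d_i$ and $\chi_i$ for $\theta_{w_i}$, $d_{w_i}$ and $\chi_{\theta_{w_i}}$.

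The set $r(y)\cup\set{\neg\chi_i(d_i,y)}{i<n}$ extends to no coheir, so it is not finitely satisfiable in $M$. Thus there is $\psi\in r$ such that every element of $\psi(M)$ satisfies $\bigvee_{i<n}\chi_i(d_i,y)$. Let $\bar z=(z_0,\dots,z_{n-1})$ and
\[
\Sigma(\bar z)=\tp(d_0\dots d_{n-1}/M)\cup\Big\{\bigvee_{i<n}\chi_i(z_i,c)\Bigm| c\in\psi(\U)\Big\}.
\]
This set is $M$-invariant. To see that it is consistent, let $\sigma(\bar z)\in\tp(d_0\dots d_{n-1}/M)$ and $l<\omega$. The formula
\[
\exists\bar z\,\Big(\sigma(\bar z)\wedge\bigwedge_{j<l}\bigvee_{i<n}\chi_i(z_i,u_j)\Big)
\]
is over $M$ and holds for all $u_0,\dots,u_{l-1}\in\psi(M)$. Since $M\prec\U$, it holds for all $u_0,\dots,u_{l-1}\in\psi(\U)$.

Next we check that each $(\chi_i,r)$ is convergent. Let $(e_j)$ be the Morley sequence of $w_i$ and let $d$ be arbitrary. Suppose that $\chi_i(d,e_j)$ holds for $q$ indices $j_0<\dots<j_{q-1}$. Then, for every $j>j_{q-1}$,
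\[
\eta_{\theta_i}(x,d)\vdash\eta_{\theta_i}(x,e_{j_0},\dots,e_{j_{q-1}})\vdash\phi(x,e_j),
\]
where the second implication holds by indiscernibility and the choice of $\theta_i$. So $\chi_i(d,e_j)$ holds either for fewer than $q$ indices or for all large indices.

Let $s\supseteq\Sigma$ be given by Corollary~\ref{cor:invariant}. Since $b\vDash\psi$, there is $i<n$ with $\chi_i(z_i,b)\in s$. Then $\chi_i(z_i,b')\in s$ for all $b'\vDash r$. Put $\theta=\theta_i$. Given $B$, realize $s|_{MB}$ and let $d$ be the $z_i$-part of the realization. As $d\equiv_M d_i$, its entries realize $r$ and $\eta_\theta(x,d)$ is consistent. Finally, $\chi_i(d,b')$ holds for all $b'\in B$.
\end{proof}

Proposition~\ref{prop:type directed} gives a directed family indexed by a type-definable set. Compactness alone only gives a descending chain of definable families, each having lower bounds in the previous one. We use NIP once more to make this chain stabilize on a suitable definable set.

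\begin{theorem}[Theorem~\ref{thm:directed intro}]\label{thm:directed}
There are a $\phi$-formula $\theta'$ and $\psi\in r$ such that $\set{\eta_{\theta'}(M,d)}{d\in\psi(M)^q}$ is directed. This family forces $\phi(x,c)$ for every $c\in\psi(\U)$.
\end{theorem}

\begin{proof}
The last sentence follows by taking $d=(c,\dots,c)$. For the first, let $\theta$ be as in Proposition~\ref{prop:type directed}, and for $\psi\in r$ put $\D(\psi)=\set{\eta_\theta(M,d)}{d\in\psi(M)^q}$. By the proposition and compactness:
\begin{itemize}
\item[$(*)$] For all $\psi\in r$ and $n\geq1$ there is $\psi'\in r$, implying $\psi$, such that the intersection of any $n$ members of $\D(\psi')$ contains a nonempty member of $\D(\psi)$.
\end{itemize}
Call a set $O\subseteq M^x$ \emph{large} if it is defined by a $\phi$-formula and meets every member of $\D(\psi)$ for some $\psi\in r$. Large sets are nonempty, and $M^x$ is large by $(*)$.

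Assume that the theorem fails. We claim that for any large sets $O_0,\dots,O_{n-1}$ there is an instance $V$ of $\eta_\theta$, with parameters in $M$, such that all the sets $O_i\cap V$ and $O_i\setminus V$ are large.

Choose $\psi_0\in r$ witnessing that every $O_i$ is large. Applying $(*)$ three times with $\max(n,2)$, we get $\psi_1,\psi_2,\psi_3\in r$ and families $\D_j=\D(\psi_j)$ with $\D_0\supseteq\D_1\supseteq\D_2\supseteq\D_3$, such that the intersection of any $\max(n,2)$ members of $\D_{j+1}$ contains a member of $\D_j$.

Fix $i<n$. There is $V_i\in\D_2$ such that $O_i\setminus V_i$ meets every member of $\D_3$. Otherwise, given $V',V''\in\D_2$, there are $W',W''\in\D_3$ with $O_i\cap W'\subseteq V'$ and $O_i\cap W''\subseteq V''$. Some $W\in\D_2$ is contained in $W'\cap W''$, and then $O_i\cap W\subseteq O_i\cap V'\cap V''$. As $O_i$ meets every member of $\D_2$, the family $\set{O_i\cap W}{W\in\D_2}$ would be directed, and it has the form required by the theorem.

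Now choose $V\in\D_1$ contained in $\bigcap_{i<n}V_i$. Each $O_i\setminus V$ contains $O_i\setminus V_i$, so it is large. For every $W\in\D_1$, the set $V\cap W$ contains a member of $\D_0$ and hence meets $O_i$. So $O_i\cap V$ is large too, and the claim is proved.

Starting with $M^x$ and applying the claim repeatedly, we get instances $V^0,V^1,\dots$ of $\eta_\theta$ such that, for every $l$, all $2^l$ cells of the Venn diagram of $V^0,\dots,V^{l-1}$ are large. This is impossible, since $\eta_\theta$ is NIP.
\end{proof}

\begin{remark}\label{rem:socks}
One would like to prove Proposition~\ref{prop:type directed} by choosing a coheir $w$ of $r$ such that every finite tuple of realizations of $r$ has the same type over $M$ as some tuple of realizations of $w$. In \cite[Proposition 3.2]{BKR} it is asserted that every type over a model has such a coheir, in any theory. Here is a counterexample.

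Let $M$ consist of an infinite set $V$ with a fixed-point-free involution $f$, a second sort for the finite subsets of $V$, and the membership relation. Automorphisms show that every $M$-definable subset of $V$ is finite or cofinite. So there is a unique non-realized type $r$ over $M$ in the sort $V$, and if $b\vDash r$ then $f(b)\vDash r$. By compactness, some $c\in\U$ of the second sort contains exactly one point of each $f$-orbit in $V(M)$. Every coheir $w$ of $r$ contains the formula $y\in c\leftrightarrow f(y)\notin c$, and $w$ decides $y\in c$. Hence $w(y_0)\cup w(y_1)\cup\{y_1=f(y_0)\}$ is inconsistent.
\end{remark}

\section{The number of pieces}\label{sec:number}

In this section, $\F=\set{\phi(M,b)}{b\in\psi(M)}$ is a nonempty definable family of nonempty sets with $\VC(\F)<\infty$. Replacing $\phi(x,y)$ by $\phi(x,y)\wedge\psi(y)$, we may assume that $\phi$ is NIP.

\subsection{Reduction to finite set systems}

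A \emph{finite subsystem} of $\F$ is a set system on some $K=\{0,\dots,K-1\}$ of the form
\[
\big\{\set{j<K}{a_j\in S}\bigm| S\in\F_0\big\},
\]
where $a_0,\dots,a_{K-1}\in M^x$ and $\F_0\subseteq\F$ is finite. Up to repetition of points, it is the trace of a finite subfamily on a finite set. In particular, its functions $\pi$ and $\pi^*$ are bounded by those of $\F$.

Given definable directed families $\D_0,\dots,\D_{K-1}$ and $S\in\F$, let
\[
J(S)=\set{j<K}{\D_j\text{ forces }S}.
\]
We call $\G=\set{J(S)}{S\in\F}$ their \emph{forcing system}. Note that $\tdir(\F)\leq\tau(\G)$. The next lemma says that, after restriction, directed families behave like points. Its proof is in the spirit of Keisler's construction of smooth extensions of measures \cite{Kei87}.

\begin{lemma}\label{lem:points}
Any definable directed families $\D_0,\dots,\D_{K-1}$ on $M^x$ can be replaced by restrictions so that:
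\begin{enumerate}
\item their forcing system is a finite subsystem of $\F$;
\item each $S\in\F$ is decided by $\D_j$ for all but at most $\VC(\F)$ indices $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $S\in\F$ \emph{settled} if every $\D_j$ decides it, and let $P=\set{J(S)}{S\text{ is settled}}$. Under further restrictions a settled set stays settled and keeps the same $J(S)$, so $P$ can only grow. As $|P|\leq2^K$, we may assume that no further restrictions enlarge $P$.

Choose a finite family $\F_0$ of settled sets representing all members of $P$. By directedness, some $D_j\in\D_j$ is contained in or disjoint from each member of $\F_0$. Pick $a_j\in D_j$. Then $P$ is the finite subsystem given by $\F_0$ and these points.

Let $S\in\F$, and let $I$ be the set of $j$ such that $\D_j$ does not decide $S$. For any $I'\subseteq I$, we can restrict $\D_j$ to $S$ for $j\in I'$, and to the complement of $S$ for $j\in I\setminus I'$. This settles $S$, and so $J(S)\cup I'\in P$ by maximality. The case $I'=\emptyset$ shows that the forcing system is $P$. Letting $I'$ vary shows that $P$ shatters $I$, so $|I|\leq\VC(P)\leq\VC(\F)$.
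\end{proof}

Say that a family is \emph{$(N,h)$-pierced} if there is an $N$-tuple of points having at least $h$ entries in each member.

\begin{proposition}\label{prop:transfer}
Suppose that every finite subfamily of $\F$ is $(N,h)$-pierced, and let $n\geq1$. Then there are finitely many definable directed families whose forcing system $\G$ is a finite subsystem of $\F$ in which any $n$ members are $(N,h)$-pierced.
\end{proposition}

\begin{proof}
Let $\Sigma(x_0,\dots,x_{N-1})$ say, for each $b\in\psi(\U)$, that $\phi(x_i,b)$ holds for at least $h$ indices $i$. It is $M$-invariant, and it is consistent by the hypothesis and $M\prec\U$. Let $s\supseteq\Sigma$ be given by Corollary~\ref{cor:invariant}. As $\phi$ is NIP, whether $\phi(x_i,b)\in s$ depends only on $i$ and $\tp(b/M)$.

Let $b_0,\dots,b_{n-1}\in\psi(\U)$. For $i<N$, consider the conjunction of those $\phi(x_i,b_j)$ which lie in $s$. All its $M$-conjugates lie in $s$, so it does not divide over $M$. It is an instance of an NIP formula, so by Theorem~\ref{thm:directed} it is forced by an $M$-definable directed family. (For an empty conjunction use $\{M^x\}$.) We obtain $N$ families such that each $\phi(x,b_j)$ is forced by at least $h$ of them.

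For fixed families, this last property of $(b_0,\dots,b_{n-1})$ is expressed by a formula over $M$. By compactness, finitely many $N$-tuples of families serve for all of $\psi(\U)^n$. List all the families involved and apply Lemma~\ref{lem:points}. Since restriction preserves forcing, the resulting system is as required.
\end{proof}

\subsection{The upper bound}

We need one statement about finite systems. Its proof combines the duality step of Alon and Kleitman \cite{AK92} with a count of traces modeled on Matou\v sek's proof of the fractional Helly theorem \cite{Mat04}.

\begin{lemma}\label{lem:gallai}
Let $k,\ell\geq1$ and let $\pi:\omega\to\omega$ satisfy $\pi(m)=o(m^k)$. There is $n$ such that, for every finite set system $(X,\G)$ with $\pi_\G\leq\pi$, if any at most $n$ members have a transversal of size at most $\ell$, then $\tau(\G)\leq k\ell$.
\end{lemma}

\begin{proof}
Choose $m\geq k$ with $\pi(\ell m)<\frac12\binom mk$, and put $\delta=1/(2m)$. Let $n$ be the length of $\delta$-approximations for VC-dimension $2^m$, given by Fact~\ref{fact:finite}(\ref{approx}).

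Let $\G\neq\emptyset$ be as in the statement. For $S\in\G$, let $\widehat S\subseteq X^\ell$ be the set of tuples with at least one entry in $S$, and let $\widehat\G=\set{\widehat S}{S\in\G}$. Then
\[
\pi_{\widehat\G}(m)\leq\pi(\ell m)<\tfrac12\tbinom mk<2^m,
\]
so $\VC(\widehat\G)<m$ and $\VC^*(\widehat\G)<2^m$. A probability measure $\nu$ on $\widehat\G$ therefore has a $\delta$-approximation, for the dual system, consisting of $n$ members. These have a common point, and the members containing that point have $\nu$-measure at least $1-\delta$. By Fact~\ref{fact:finite}(\ref{minimax}), there is a probability measure $\mu$ on $X^\ell$ with $\mu(\widehat S)\geq1-\delta$ for all $S\in\G$.

Suppose that $\tau(\G)>k\ell$. For each $k$-tuple $u$ of elements of $X^\ell$, fix a member $R(u)$ of $\widehat\G$ containing no entry of $u$. Sample $u_0,\dots,u_{m-1}$ independently from $\mu$. For a $k$-element set $I\subseteq m$, condition on $u_I=(u_i)_{i\in I}$. With probability at least $1-m\delta=1/2$, every $u_j$ with $j\notin I$ lies in $R(u_I)$, and then
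\[
\set{j<m}{u_j\notin R(u_I)}=I.
\]
So for some sample this happens for at least $\frac12\binom mk$ sets $I$. They give distinct traces of $\widehat\G$ on the sample, contradicting the bound on $\pi_{\widehat\G}(m)$.
\end{proof}

\begin{theorem}\label{thm:upper}
If $\vcd(\F)<k<\omega$, or merely $\pi_\F(m)=o(m^k)$, then $\tdir(\F)\leq k\cdot\tau(\F)$.
\end{theorem}

\begin{proof}
We may assume that $\ell=\tau(\F)$ is finite. Take $n$ from Lemma~\ref{lem:gallai} for $\pi=\pi_\F$. Every finite subfamily of $\F$ is $(\ell,1)$-pierced, so Proposition~\ref{prop:transfer} gives a forcing system $\G$ satisfying the hypotheses of that lemma. Thus $\tdir(\F)\leq\tau(\G)\leq k\ell$.
\end{proof}

Corollary~\ref{cor:pq intro} follows, since $\VC^*(\F)<q$ gives $\vcd(\F)\leq\VC(\F)<2^q$.

\subsection{Sharpness}

\begin{proposition}\label{prop:example}
For all $k,\ell\geq2$ there is a definable family $\F$ in an NIP structure with $\vcd(\F)=k-1$, $\tau(\F)=\ell$ and $\tdef(\F)=k\ell$.
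\end{proposition}

\begin{proof}
Let $Y=2^{<\omega}$ be the binary tree. For $c\in Y$, let $[c]$ be the cone of nodes extending $c$, including $c$, and for $E\subseteq Y$ let $[E]=\bigcup_{c\in E}[c]$. Put $X=Y\times\Z/\ell\Z$. Let $\F$ consist of the sets
\[
S(t,A,E)=\Big(\big(Y\setminus([E]\cup A)\big)\times\{t\}\Big)\cup\Big(\big([E]\setminus A\big)\times\{t+1\}\Big),
\]
where $t\in\Z/\ell\Z$ and $A,E\subseteq Y$ satisfy $|A|+|E|\leq k-1$. Let $M$ be the two-sorted structure $(X,\F,\in)$. It is interpretable with parameters in the ordered tree $Y$, and trees are NIP \cite{Par82}, so $M$ is NIP.

Singletons and cones each have $O(m)$ traces on $m$ nodes, because any two cones are nested or disjoint. Hence $\pi_\F(m)=O(m^{k-1})$. Varying $A$ alone gives $\binom m{k-1}$ traces, so $\vcd(\F)=k-1$.

The $\ell$ sets $S(t,\emptyset,\emptyset)$ are pairwise disjoint. On the other hand, any finite subfamily has the transversal $\{u\}\times\Z/\ell\Z$, where $u$ lies outside all the sets $A$ involved. So $\tau(\F)=\ell$, and $\tdef(\F)\leq k\ell$ by Theorem~\ref{thm:upper}.

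Suppose that $\F=\bigcup_{i<n}\F_i$ with $n<k\ell$ and each $\F_i$ definable and consistent. Extend $\F_i$ to an ultrafilter $\mathcal U_i$ on $X$. It contains $Y\times\{t_i\}$ for a unique $t_i$. Either $\mathcal U_i$ is principal, at a point $(u_i,t_i)$, or there is a branch $\beta_i\in2^\omega$ such that $[c]\times\{t_i\}\in\mathcal U_i$ for every initial segment $c$ of $\beta_i$.

Automorphisms of the tree act on $M$, and each element of $M$ is determined by finitely many nodes and a residue. So we can choose $h$ such that:
\begin{itemize}
\item every $\F_i$ is invariant under the tree automorphisms fixing all nodes of length at most $h$;
\item every $u_i$ has length at most $h$;
\item distinct branches among the $\beta_i$ differ within their first $h$ digits.
\end{itemize}
Since $n<k\ell$, there is $t$ such that $I=\set{i<n}{t_i=t}$ has at most $k-1$ elements. Let $A$ consist of the nodes $u_i$ with $i\in I$ and $\mathcal U_i$ principal. Let $E$ consist of the nodes $\beta_i|_{h+1}$ for the remaining $i\in I$. Then $S=S(t,A,E)$ belongs to some $\F_j$.

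Suppose that $\mathcal U_j$ is principal, so $(u_j,t_j)\in S$. The node $u_j$ is too short to lie in $[E]$, so $t_j=t$. But then $u_j\in A$, a contradiction.

So $\mathcal U_j$ is nonprincipal. Put $c=\beta_j|_{h+1}$. Every member of $\F_j$ meets $[c]\times\{t_j\}$. If $c\notin E$, then $[c]$ is disjoint from $[E]$, so $t_j=t$, and thus $c\in E$ by the definition of $E$. Hence $c\in E$, and so $t_j=t+1$. The sibling $c'$ of $c$ is not in $E$, by the choice of $h$. The automorphism exchanging $[c]$ with $[c']$ and fixing all other nodes shows that
\[
S\big(t,A,(E\setminus\{c\})\cup\{c'\}\big)\in\F_j.
\]
This set is disjoint from $[c]\times\{t+1\}$, since $\ell\geq2$. This is again a contradiction.
\end{proof}

\subsection{The fractional version}

\begin{theorem}\label{thm:fractional}
Suppose that $\tau^*(\F)<\infty$ and let $\epsilon>0$.
\begin{enumerate}
\item There is a finite subsystem $\G$ of $\F$ with $\tau^*(\G)\leq\tau^*(\F)+\epsilon$ and $\tdir(\F)\leq\tau(\G)$.
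\item There is a nonempty finite list of definable directed families such that every member of $\F$ is forced by a proportion at least $1/(\tau^*(\F)+\epsilon)$ of the list.
\item If $\VC(\F)\leq d$ and $d\geq1$, then $\tdir(\F)\leq Cd\,\tau^*(\F)\log(2\tau^*(\F))$, with $C$ as in Fact~\ref{fact:finite}(\ref{nets}).
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v=1/\tau^*(\F)$, and choose $\delta>0$ with $v-2\delta\geq1/(\tau^*(\F)+\epsilon)$. Let $N$ be the length of $\delta$-approximations for VC-dimension $\max(1,\VC(\F),\VC^*(\F))$, and let $h=\lceil(v-\delta)N\rceil$. By Fact~\ref{fact:finite}(\ref{minimax}) and (\ref{approx}), every finite subfamily of $\F$ is $(N,h)$-pierced. Let $\G$ be the forcing system given by Proposition~\ref{prop:transfer} with $n=N$.

Let $\nu$ be a probability measure on $\G$, and take a $\delta$-approximation to it, for the dual system, by $N$ members. They are $(N,h)$-pierced, so by double counting some point lies in at least $h$ of them, counted with multiplicity. The members of $\G$ containing this point have $\nu$-measure at least $v-2\delta$. By Fact~\ref{fact:finite}(\ref{minimax}), $1/\tau^*(\G)\geq v-2\delta$, which proves (1).

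For (2), take an optimal rational measure on the points of $\G$ and repeat the corresponding directed families in proportion to their weights. For (3), apply Fact~\ref{fact:finite}(\ref{nets}) to $\G$ and let $\epsilon$ tend to $0$.
\end{proof}

For fixed $d\geq2$, the order $\tau^*\log\tau^*$ in (3) cannot be improved even for finite families \cite{KPW92}.

\section{Uniformity}\label{sec:uniform}

Since directedness is first-order, uniformity follows from compactness with no increase in the number of pieces. The following is a quantitative form of \cite[Theorem 4.1]{Kap24} and of the statement \cite[Theorem 1.4]{BKR}.

\begin{theorem}\label{thm:uniform}
Let $\phi(x,y,z)$ and $\psi(y,z)$ be formulas in a language $\mathcal L$, let $q\leq p<\omega$, and put $n=2^q\Npq(p,q)$. There is an $\mathcal L$-formula $\rho(y,w)$ with the following property.

Let $M$ be any $\mathcal L$-structure and $c\in M^z$. Suppose that $\F=\set{\phi(M,b,c)}{b\in\psi(M,c)}$ has the $(p,q)$-property and $\VC^*(\F)<q$. Then there are $d_0,\dots,d_{n-1}\in M^w$ such that $\psi(M,c)=\bigcup_{i<n}\rho(M,d_i)$ and each $\set{\phi(M,b,c)}{b\in\rho(M,d_i)}$ is consistent.

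If we consider only those $(M,c)$ with $\pi_\F\leq\pi$, for a fixed function $\pi(m)=o(m^k)$, then the same holds with $n=k\Npq(p,q)$.
\end{theorem}

\begin{proof}
In either case the pairs $(M,c)$ under consideration form an elementary class, and $\tdir(\F)\leq n$ throughout this class by Theorem~\ref{thm:upper} and Fact~\ref{fact:pq}.

Let $\Delta$ be a finite set of pairs of $\mathcal L$-formulas $(\eta(x,u,v),\zeta(u,v))$. There is a sentence $\sigma_\Delta$ about $c$ saying that there are $n$ directed families, each of the form $\set{\eta(M,e,a)}{e\in\zeta(M,a)}$ for some $(\eta,\zeta)\in\Delta$ and some $a$, which together force every member of $\F$. Each member of the class satisfies some $\sigma_\Delta$. By compactness, one set $\Delta=\set{(\eta_j,\zeta_j)}{j<l}$ works for all of them.

Let $\rho_j(y,z,v_j)$ say that the family given by $(\eta_j,\zeta_j)$ and the parameter $v_j$ forces $\phi(x,y,z)$. Take new tuples $y',y'_0,\dots,y'_{l-1}$ of the sort of $y$, and set
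\[
\rho(y,w)=\psi(y,z)\wedge\bigwedge_{j<l}\big(y'\neq y'_j\to\rho_j(y,z,v_j)\big),
\]
where $w$ lists all the free variables other than $y$. If $|M^y|\geq2$, every formula $\psi(y,c)\wedge\rho_j(y,c,a)$ is equivalent to an instance of $\rho$, and we are done. If $|M^y|=1$, then $\F$ is itself consistent and $\psi(y,c)$ is equivalent to an instance of $\rho$.
\end{proof}

\section{Two applications}\label{sec:applications}

\subsection{Definable measures}

A global Keisler measure $\mu(x)$ is a finitely additive probability measure on the definable subsets of $\U^x$. It is \emph{$M$-invariant} if, for every formula $\chi(x,u)$, the value $\mu(\chi(x,c))$ depends only on $\tp(c/M)$. It is \emph{$M$-definable} if moreover this dependence is continuous. Measures carry the topology of pointwise convergence.

\begin{proposition}\label{prop:measure}
Let $T$ be countable and NIP, and let $\D$ be an $M$-definable directed family. There is an $M$-definable global measure giving measure $1$ to every definable set forced by $\D$.
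\end{proposition}

\begin{proof}
Enumerate the formulas without parameters as $\chi_n(x,u_n)$ for $n\geq1$, each occurring infinitely often. We build finite lists $L_n$ of restrictions of $\D$, starting with $L_0=(\D)$. Choose $K_n>n\VC(\chi_n)$. To obtain $L_n$, replace each entry of $L_{n-1}$ by the $K_n$ restrictions which Lemma~\ref{lem:points} provides for $K_n$ copies of that entry and the family of instances of $\chi_n$. Then every instance of $\chi_n$ is decided by a proportion at least $1-1/n$ of $L_n$. This is a first-order statement, so it also holds for instances with parameters in $\U$.

For a $\U$-definable set $S$, let $f_n(S)$ be the proportion of entries of $L_n$ which force $S$. It is nondecreasing in $n$; let $\mu(S)$ be its limit. The proportion of entries deciding $S$ is also nondecreasing, and it tends to $1$. If $S$ and $S'$ are disjoint, an entry deciding both forces $S\cup S'$ iff it forces exactly one of them. Hence $\mu$ is finitely additive. Sets forced by $\D$, including $\U^x$, have measure $1$.

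For all $n\geq1$ and all $c$ we have
\[
f_n(\chi_n(x,c))\leq\mu(\chi_n(x,c))\leq1-f_n(\neg\chi_n(x,c))\leq f_n(\chi_n(x,c))+1/n.
\]
The function $c\mapsto f_n(\chi_n(x,c))$ takes finitely many values and has $M$-definable fibers. As each $\chi$ occurs infinitely often, $c\mapsto\mu(\chi(x,c))$ is a uniform limit of such functions. So $\mu$ is $M$-definable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures intro}]
A formula which does not fork over $M$ does not divide over $M$. By Theorem~\ref{thm:directed} and Proposition~\ref{prop:measure}, it has measure $1$ for some $M$-definable measure.

Conversely, let $\nu$ be $M$-invariant. If $S$ divides over $M$, then for some $l$ it has an infinite sequence of conjugates in which no $l$ terms have a common point. So $n\nu(S)\leq l$ for all $n$, and $\nu(S)=0$. Thus every forking formula is $\nu$-null.

For density, let $S_0,\dots,S_{n-1}$ be a definable partition of $\U^x$. Whenever $\nu(S_i)>0$, the set $S_i$ does not fork, so there is an $M$-definable $\mu_i$ with $\mu_i(S_i)=1$. The measure $\sum_i\nu(S_i)\mu_i$, summed over these $i$, is $M$-definable and agrees with $\nu$ on the partition.
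\end{proof}

\subsection{Definable compactness}

A definable topological space is a definable set with a topology having a definable basis. It is \emph{definably compact} if every definable directed family of closed sets has a common point. The equivalence in the next corollary was proved for o-minimal structures in \cite{AG24b} and for $p$-adically closed fields in \cite{AGJ}.

\begin{corollary}
Let $Z$ be a definably compact space in any structure $M$, and let $\F$ be a definable family of closed subsets of $Z$ with $\vcd(\F)<k<\omega$ and $\tau(\F)<\infty$. Then $\F$ has a transversal in $Z(M)$ of size at most $k\cdot\tau(\F)$.

In particular, a definable topological space in an NIP structure is definably compact iff every consistent definable family of closed sets has a finite transversal.
\end{corollary}

\begin{proof}
Take the directed families given by Theorem~\ref{thm:upper}, and discard those which force no member of $\F$. For each remaining $\D$, the closures of the sets $D\cap Z$ with $D\in\D$ form a definable directed family. A common point of this family lies in every closed subset of $Z$ forced by $\D$. Choosing one such point for each $\D$ gives the transversal.

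For the converse in the last sentence, a directed family with a finite transversal has a common point. Otherwise each point of the transversal is missed by some member, and a member contained in all of these misses the whole transversal.
\end{proof}

\section{Final thoughts and questions}\label{sec:final}

Theorem~\ref{thm:sharp intro} is optimal as a bound in terms of $\tau(\F)$ and $k$. It does not show that Corollary~\ref{cor:pq intro} is optimal as a bound in terms of $p$ and $q$, because the families in Proposition~\ref{prop:example} need not be extremal for Fact~\ref{fact:pq}.

\begin{question}
Let $\Npq(p,q)$ be the least number for which Fact~\ref{fact:pq} holds. Is $\tdef(\F)\leq\Npq(p,q)$ for every definable $\F$ with the $(p,q)$-property and $\VC^*(\F)<q$?
\end{question}

Lemma~\ref{lem:points} would give a positive answer if the forcing system could be made to inherit the $(p,q)$-property. The difficulty is that this property of $\F$ may be witnessed by intersections which divide over $M$, and no $M$-definable directed family forces those.

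Countability enters Theorem~\ref{thm:measures intro} only through the enumeration of formulas in Proposition~\ref{prop:measure}. After infinitely many restrictions we no longer have a single definable family, so that construction does not continue past stage $\omega$.

\begin{question}
Does Theorem~\ref{thm:measures intro} hold for NIP theories in uncountable languages?
\end{question}

\end{document}
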